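\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fmin}{f_{\min}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\algbox}[1]{\begin{center}\fbox{\parbox{0.95\textwidth}{#1}}\end{center}}

\title{Dynamic sum-of-radii clustering, one cluster at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider covering a changing set of clients by balls centered at facilities, paying for the opening costs and for the radii. Henzinger, Leniowski and Mathieu showed that in doubling dimension $\kappa$ an $O(2^{2\kappa})$-approximation can be maintained in time $O(2^{6\kappa}\log(W/\fmin))$ per update, where $W$ is the diameter and $\fmin$ is the smallest opening cost.

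We give a short, self-contained proof of their theorem. The cost paid by the algorithm is a subadditive function of the set of clients, so it is enough to analyze a single cluster. The proof also lowers the factor $2^{6\kappa}$ to $2^{4\kappa}$.
\end{abstract}

\section{Introduction}

Clustering asks for a description of a set of points by a few groups of small extent. In sum-of-radii clustering the groups are balls. One pays for their radii, and either limits the number of balls or pays a fee for each center. Charikar and Panigrahy~\cite{CP} gave a constant-factor approximation algorithm for the static problem, and Fotakis and Koutris~\cite{FK} studied the online problem, in which clients only arrive.

For clients that both arrive and depart, Henzinger, Leniowski and Mathieu~\cite{HLM} obtained a constant approximation with logarithmic update time in metrics of bounded doubling dimension. Their proof rests on a decomposition of the space into a laminar family of \emph{areas}, which was later extended to dynamic facility location~\cite{GHL}. Dynamic algorithms are also known for the variant with a prescribed number of clusters~\cite{Bateni}. The purpose of this paper is to simplify the proof in~\cite{HLM}, which is the only proof of that result we are aware of.

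In the \emph{dynamic sum-of-radii clustering problem} we are given in advance a possibly infinite metric space $(V,d)$ of diameter $W$ and a finite set $F\subseteq V$ of \emph{facilities}. Facility $j$ has an \emph{opening cost} $f_j$, and $\fmin=\min_j f_j>0$. A set $C\subseteq V$ of \emph{clients}, initially empty, changes by one arrival or departure at a time. A \emph{solution} opens some facilities and gives each open facility $j$ a radius $R_j$, so that the balls $B(j,R_j)=\{p: d(j,p)\le R_j\}$ cover $C$. Its \emph{cost} is the sum of $f_j+R_j$ over the open facilities, and $\OPT$ is the least cost of a solution for the current clients. A \emph{cost query} asks for the cost of the maintained solution, and a \emph{solution query} asks for its list of balls.

The space has \emph{doubling dimension} at most $\kappa$ if each of its balls is covered by at most $2^\kappa$ balls of half the radius. Distance evaluations and arithmetic operations take unit time, and logarithms in time bounds are taken to be at least $1$.

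\begin{theorem}\label{thm:main}
In a metric space of doubling dimension $\kappa$, there is a deterministic algorithm for dynamic sum-of-radii clustering whose solution always costs at most $12\cdot 2^{2\kappa}\cdot\OPT$ and whose worst-case update time is $O(2^{4\kappa}\log(W/\fmin))$. It answers a cost query in time $O(1)$, and a solution query with output size $s$ in time $O(s\log(W/\fmin))$.
\end{theorem}

The hidden constants are absolute, so this contains the main theorem of~\cite{HLM}. The doubling property is used only to count facilities near a facility. The theorem therefore also holds when $F$ has doubling dimension $\kappa$ and the rest of $V$ is arbitrary.

The algorithm consists of a preprocessing phase (Section~\ref{sec:pre}), which builds a tree of balls, and a data structure (Section~\ref{sec:ds}), which maintains a recurrence on that tree. The tree of well-separated cheap facilities and the recurrence are due to~\cite{HLM}. We change the radii so that, as in Vitali's covering lemma, a ball is replaced by the triple of a nearby ball. The covering and nesting properties then become one statement.

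The main simplification is in the analysis. The proof in~\cite{HLM} rounds an optimal solution, constructs the laminar family of areas, turns the rounded solution into a cover by areas, and shows that the recurrence finds a cheapest such cover. We need neither this intermediate covering problem nor any optimality property of the recurrence. Its value is subadditive in the set of clients, and for a single cluster it is bounded by looking at one level of the tree. Subadditivity is the familiar property of Hausdorff content, whose tree version appears in proofs of Frostman's lemma~\cite[Section~3.1]{BP}.

Since there are no areas, an arriving client need not be located exactly either. A greedy walk, along links like those of the navigating nets of Krauthgamer and Lee~\cite{KL}, replaces the branching search of~\cite{HLM} and the bound on the degree of the tree.

\section{Preprocessing phase}\label{sec:pre}

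\subsection{A tree of balls}

The \emph{scales} are the numbers $\fmin,3\fmin,9\fmin,\dots,\rmax$, where $\rmax$ is the first of them that is at least $W$. Their number is $h=O(\log(W/\fmin))$.

\algbox{
For each scale $r$, from the largest to the smallest (with $J_{3\rmax}=\emptyset$):
\begin{itemize}
\item extend $\{j\in J_{3r}: f_j\le r\}$ to a maximal set $J_r$ of facilities that have opening cost at most $r$ and pairwise distances greater than $2r$;
\item for each $j\in J_r$, create a \emph{node} $v=\pair{j,r}$ with ball $B_v=B(j,3r)$ and cost $c_v=f_j+3r\le 4r$;
\item if $r<\rmax$, let the \emph{parent} of $\pair{j,r}$ be $\pair{j',3r}$, where $j'\in J_{3r}$ is closest to $j$.
\end{itemize}
}

There is exactly one node of scale $\rmax$. It is the root, and its ball is $V$.

\begin{lemma}\label{lem:net}
Let $k$ be a facility and $r$ a scale.
\begin{enumerate}
\item (Tripling) If $f_k\le r$ and $j\in J_r$ is closest to $k$, then $B(k,r)\subseteq B(j,3r)$. In particular, the ball of a node lies in the ball of its parent.
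\item (Packing) For every integer $a\ge 0$, we have $|J_r\cap B(k,2^a r)|\le 2^{a\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, $d(k,j)\le 2r$ by maximality of $J_r$. For a node $\pair{k,r}$ and its parent, apply this at scale $3r$. For the second part, $B(k,2^a r)$ is covered by at most $2^{a\kappa}$ balls of radius $r$, and none of them contains two points of $J_r$.
\end{proof}

\subsection{Links between consecutive scales}

Give each node $\pair{j,r}$ a list of \emph{links} to all nodes $\pair{j',r/3}$ with $d(j,j')\le 4r$. As $4r\le 2^4\cdot r/3$, Packing shows that a node has at most $2^{4\kappa}$ links. This completes the preprocessing, which takes time $O(h|F|^2)$. The links define the \emph{home} of any point $p\in V$.

\algbox{
Start at the root. While the current node has a link to a node whose ball contains $p$, follow the first such link. The home of $p$ is the node where the walk stops.
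}

The walk takes time $O(2^{4\kappa}h)$, and its result depends only on $p$. The ball of the home contains $p$, and by Tripling so do the balls of all its ancestors.

\begin{lemma}\label{lem:home}
Let $k$ be a facility and $r$ a scale with $f_k\le r$. The home of every $p\in B(k,r)$ has scale at most $r$.
\end{lemma}

\begin{proof}
Suppose that the walk is at $\pair{j,t}$ with $t\ge 3r$. By Tripling at scale $t/3$, there is a node $\pair{j',t/3}$ whose ball $B(j',t)$ contains $p$. Then $d(j,j')\le d(j,p)+d(p,j')\le 3t+t$, so there is a link to that node and the walk goes on.
\end{proof}

\section{Data structure}\label{sec:ds}

\subsection{The solution for a fixed set of clients}

Let $n_v$ be the number of clients whose home is $v$.

\algbox{
For each node $v$, from the leaves upwards, let
\[
y_v=n_v c_v+\sum_{u\text{ child of }v}x_u,
\qquad
x_v=\min(c_v,y_v).
\]
Call $v$ \emph{full} if $x_v=c_v$, and let $S$ be the set of full nodes that have no full proper ancestor. For each $\pair{j,r}\in S$, open $j$ with radius $3r$.
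}

No facility is opened twice. Indeed, if $\pair{j,r}$ and $\pair{j,t}$ are nodes with $r<t$, then $j$ was kept at every scale from $t$ down to $r$, so $\pair{j,t}$ is an ancestor of $\pair{j,r}$.

\begin{lemma}\label{lem:feasible}
The balls of $S$ cover $C$, and their total cost is $x_{\rt}$.
\end{lemma}

\begin{proof}
The home of a client is full. The highest full node on the path from this home to the root belongs to $S$, and its ball contains the client. If $v$ is not full, then $n_v=0$ and $x_v$ is the sum of the values $x_u$ of its children. Expanding $x_{\rt}$ by this rule, and stopping at full nodes, gives $x_{\rt}=\sum_{v\in S}c_v$.
\end{proof}

\begin{lemma}\label{lem:approx}
We have $x_{\rt}\le 12\cdot 2^{2\kappa}\cdot\OPT$.
\end{lemma}

\begin{proof}
Write $x_v(C)$ for the value of $x_v$ on the client set $C$. The counts $n_v$ are additive over disjoint sets of clients, and $y\mapsto\min(c_v,y)$ is nondecreasing and subadditive for $y\ge 0$. Induction from the leaves thus gives
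\[
x_v(C'\cup C'')\le x_v(C')+x_v(C'')\qquad\text{for disjoint }C',C''.
\]
Split the clients among the balls of an optimal solution. By this inequality, it suffices to prove that $x_{\rt}\le 12\cdot2^{2\kappa}(f_k+R)$ when all clients lie in one ball $B(k,R)$ with $k\in F$.

If $f_k+R>\rmax$, this follows from $x_{\rt}\le 4\rmax$. Otherwise let $r$ be the smallest scale that is at least $f_k+R$. Since $f_k\ge\fmin$, we have $r\le 3(f_k+R)$. By Lemma~\ref{lem:home}, every node $v$ of scale greater than $r$ has $n_v=0$, so $x_v$ is at most the sum of the values of its children. Hence
\[
x_{\rt}\le\sum_{j\in J_r}x_{\pair{j,r}}.
\]
Each term is at most $4r$. A term is nonzero only if some client has its home at or below $\pair{j,r}$. That client lies in both $B(j,3r)$ and $B(k,r)$, so $d(j,k)\le 4r$. By Packing at most $2^{2\kappa}$ terms are nonzero, and $x_{\rt}\le 4r\cdot 2^{2\kappa}\le 12\cdot 2^{2\kappa}(f_k+R)$.
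\end{proof}

\subsection{Updates and queries}

Each node $v$ stores the number $y_v$, which determines $x_v$, and a doubly linked list of its children $u$ with $x_u>0$. Initially all numbers are zero and all lists are empty. The arrival or departure of a client $p$ affects only the path from its home to the root.

\algbox{
Find the home $w$ of $p$. Set $\delta\gets c_w$ for an arrival and $\delta\gets -c_w$ for a departure.\\
For each node $v$ on the path from $w$ up to the root:
\begin{itemize}
\item add $\delta$ to $y_v$, and then set $\delta$ to the resulting change of $x_v=\min(c_v,y_v)$;
\item if $v$ is not the root and $x_v$ has become positive (or zero), add $v$ to (or remove it from) the list of its parent.
\end{itemize}
}

This restores the recurrence in constant time per node. Including the walk, an update takes worst-case time $O(2^{4\kappa}h)$.

A cost query returns $x_{\rt}$. A solution query returns the empty solution if $x_{\rt}=0$. Otherwise it descends from the root along the lists, stopping at full nodes and reporting them. A node of positive value has a parent of positive value, so exactly the nodes of $S$ are reported. A visited node that is not full has a child of positive value, so every visited node lies on the path from the root to some node of $S$. The query therefore takes time $O(|S|\,h)$.

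Together with Lemmas~\ref{lem:feasible} and~\ref{lem:approx}, this proves Theorem~\ref{thm:main}.

\end{document}
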